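\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sh}{Sh}
\newcommand{\defn}[1]{\textit{#1}}
\newcommand{\prop}[1]{\textup{(#1)}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\Ver}{\mathrm{Ver}}
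\newcommand{\gen}{\mathrm{gen}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\bone}{\mathbf{1}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\title[A Nullstellensatz in positive characteristic]{A Nullstellensatz for $\GL$-algebras \\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic~0, Snowden showed that equivariant radicals and primes of $\GL$-algebras are detected by points in super vector spaces. We study the corresponding question in characteristic $p$, with the higher Verlinde categories $\Ver_{p^n}$ in place of super vector spaces. The weak Nullstellensatz holds: a finitely generated connected $\GL$-algebra has infinite length if and only if it has a non-zero point in some $\Ver_{p^n}$. No single value of $n$ works for all algebras. The strong Nullstellensatz fails: for every $p$, we give a finitely generated $\GL$-domain with a non-zero element that vanishes at every point in every tensor category of moderate growth.
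\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $k$ be an algebraically closed field, let $\bV=k^{\infty}$ have basis $e_1, e_2, \ldots$, and let $\GL$ be the infinite general linear group. Commutative algebras in the category of polynomial representations of $\GL$ are called \defn{$\GL$-algebras}. Their primes and radicals are defined by multiplying subrepresentations instead of elements, and the ordinary spectrum is too coarse to record them.

In characteristic~0, Snowden \cite{Sn} showed that super vector spaces supply the missing points. His basic result is a weak Nullstellensatz: if $A$ is finitely generated and \defn{connected} (meaning $A_0=k$), and the origin is the only point of $A(k^{r|s})$ for all $r$ and $s$, then $A$ has finite length. From this he deduced a strong Nullstellensatz, a criterion for primality, and the noetherianity of the equivariant spectrum. Laudone and Snowden \cite{LS} formulated the first two consequences as properties \prop{A} and \prop{B} of a tensor functor, and proved them for other supergroups.

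In characteristic $p$, super vector spaces are not enough: $\Sym(\bV)/(e_1^p, e_2^p, \ldots)$ is a $\GL$-domain of infinite length with no non-zero super point. Reduced $\GL$-algebras still have a good geometric theory \cite{BDS}. But finitely generated algebras need not be noetherian \cite{Ga1}, and, as Ganapathy points out in \cite[\S 1]{Ga2}, algebras like the one above have been invisible to geometric methods.

Snowden remarked that his theorem resembles Deligne's theorem on fiber functors, and asked for a direct connection between the two. In characteristic $p$, the target for fiber functors proposed by Benson, Etingof, and Ostrik \cite{BEO} is the union $\Ver_{p^{\infty}}$ of the higher Verlinde categories $\Ver_{p^n}$. In this paper, we determine which forms of the Nullstellensatz these categories satisfy. We assume from now on that $k$ has characteristic $p>0$.

\subsection{Points in tensor categories} \label{ss:points}

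An object $X$ of a pre-Tannakian category (see \S \ref{ss:tencat}) gives a $\GL$-algebra
\begin{displaymath}
\bS_X = \Hom(\bone, \Sym(X \otimes \bV)).
\end{displaymath}
An \defn{$X$-point} of a $\GL$-algebra $A$ is a homomorphism $A \to \bS_X$. It is \defn{non-zero} if it does not kill the positive degree part $A_+$, and it is a \defn{Verlinde point} if $X \in \Ver_{p^{\infty}}$. For a vector space $X$, an $X$-point is just a $k$-point of the ring $A(X^*)$. In characteristic~0 the same is true for super vector spaces, so these are the points used in \cite{Sn}.

\begin{problem}
Do Verlinde points detect nilpotence, radicals, and primes in $\GL$-algebras?
\end{problem}

\subsection{The weak Nullstellensatz}

For nilpotence, the answer is yes.

\begin{theorem} \label{mainthm}
A finitely generated connected $\GL$-algebra has infinite length if and only if it has a non-zero Verlinde point.
\end{theorem}

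There is no restriction on $p$, on the degrees of the generators, or on the growth of the algebra. The same statement holds for twisted commutative algebras defined using symmetric groups (Theorem~\ref{thm:tca}). We record two consequences.

\begin{corollary} \label{maincor}
Let $A$ be a $\GL$-algebra.
\begin{enumerate}
\item Let $\fa$ be a proper $\GL$-ideal and let $E \subset A_+$ be a subrepresentation of finite length. Then $E \subset \rad_{\GL}(\fa)$ if and only if the $k$-subalgebra of $A/\fa$ generated by $E$ has no non-zero Verlinde point.
\item Suppose $A$ is finitely generated and connected, and let $B \subset A$ be a $\GL$-subalgebra. Then $A$ is a finitely generated $B$-module if and only if no non-zero Verlinde point of $A$ kills $B_+$.
\end{enumerate}
\end{corollary}

The whole tower of Verlinde categories is needed:

\begin{theorem} \label{thm:levels}
For every $n$, there is a finitely generated connected $\GL$-algebra of infinite length with no non-zero point in $\Ver_{p^n}$.
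\end{theorem}

\subsection{The strong Nullstellensatz}

Let $\fv(A)$ be the intersection of the kernels of the Verlinde points of a finitely generated $\GL$-algebra $A$. The analog of \prop{A} says that $\fv(A)=\rad_{\GL}(A)$, and the analog of \prop{B} requires $\fv(A)$ to be $\GL$-prime when $A$ is a $\GL$-domain. Both are false, and no other category of moderate growth repairs the first.

\begin{theorem} \label{thm:strong}
In every characteristic $p>0$, we have the following.
\begin{enumerate}
\item Let $A$ be the subalgebra of the shuffle algebra $\bigoplus_{n \ge 0} \bV^{\otimes n}$ generated by $\bV$ and $\bV^{\otimes p}$. Then $A$ is a $\GL$-domain, and every point of $A$ in a pre-Tannakian category of moderate growth kills $A_1=\bV$.
\item There is a finitely generated connected $\GL$-domain $B$ such that $\fv(B)$ is not $\GL$-prime.
\end{enumerate}
\end{theorem}

The passage to a subalgebra in Corollary~\ref{maincor}(1) is therefore necessary. We do not settle whether the equivariant spectrum is noetherian in characteristic $p$. Theorem~\ref{thm:strong} shows that the proof used in characteristic~0, which goes through \prop{A}, does not carry over.

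\subsection{Outline}

In \S \ref{s:prelim}, we fix conventions and state the results we quote. The deepest is the recent theorem that finite symmetric tensor categories map to $\Ver_{p^{\infty}}$ \cite{CF,OAI}. In \S \ref{s:weights}, we adapt Snowden's induction to pass to a quotient with bounded weights. In \S \ref{s:residue}, we build a pre-Tannakian category from such a quotient. In \S \ref{s:tca}, we degenerate to a finite category and apply the fiber functor theorem; this gives a connection of the kind Snowden asked for. In \S \ref{s:gl}, we treat Frobenius twists and prove Theorem~\ref{mainthm}. The examples are in \S \ref{s:examples}.

\section{Preliminaries} \label{s:prelim}

\subsection{Tensor categories} \label{ss:tencat}

All categories and functors are $k$-linear. As in \cite[\S 2]{LS}, a \defn{tensor category} is a Grothendieck abelian category with a symmetric monoidal structure that is cocontinuous in each variable. It is \defn{admissible} if every object is a sum of finitely generated subobjects, and the finitely generated objects include $\bone$ and are closed under $\otimes$. For a commutative algebra in an admissible category, a finitely generated subobject is nilpotent if and only if it lies in every prime \cite[\S 2.3]{LS}. Primes are proper ideals here.

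A \defn{pre-Tannakian category} is an essentially small rigid abelian symmetric monoidal category $\cC$ whose objects have finite length, and in which $K=\End(\bone)$ is a field. We allow $K$ to be larger than $k$. The category is \defn{finite} if it is equivalent to the category of finite dimensional modules over a finite dimensional $K$-algebra. In a pre-Tannakian category, $\bone$ is simple, $\otimes$ is exact, and a tensor product of non-zero maps is non-zero. Exact symmetric monoidal functors between such categories are faithful, and $\Ind(\cC)$ is an admissible tensor category.

\subsection{Two kinds of algebras} \label{ss:algebras}

We identify polynomial representations with strict polynomial functors. A representation has \defn{bounded weights} if there is an $r$ such that every entry of every weight is $\le r$. Weight vectors are \defn{disjoint} if their weights have disjoint supports.

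If $f$ and $g$ are disjoint weight vectors in a $\GL$-algebra, generating subrepresentations $M$ and $N$, then $fg$ generates $MN$. Indeed, the divided power functor $\Gamma^{\lambda}$ represents the $\lambda$ weight space and is generated by its tautological vector, and $\Gamma^{\lambda} \otimes \Gamma^{\mu}=\Gamma^{\lambda+\mu}$ for disjoint $\lambda$ and $\mu$.

A \defn{twisted commutative algebra} (tca) is a commutative algebra $T$ in the admissible tensor category of sequences $(T_n)_{n \ge 0}$ of representations of the symmetric groups $\fS_n$. We think of an element of $T_n$ as carrying $n$ labels, and multiply elements with disjoint sets of labels. The $(1^n)$ weight spaces of a $\GL$-algebra form a tca, its \defn{multilinear part}. Conversely, a tca $T$ gives a $\GL$-algebra
\begin{displaymath}
T(\bV)=\bigoplus_{n \ge 0} (T_n \otimes \bV^{\otimes n})_{\fS_n},
\end{displaymath}
which has multilinear part $T$ and is generated by it as a representation. Not every $\GL$-algebra arises in this way.

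The multilinear part of $\bS_X$ is $\bT_X=\bigoplus_{n \ge 0} \Hom(\bone, X^{\otimes n})$. An \defn{$X$-point} of a tca $T$ is a homomorphism $T \to \bT_X$, and it is \defn{non-zero} if it does not kill $T_+$.

\subsection{Rank}

Let $s_n=\sum_{\sigma} \sigma$ and $a_n=\sum_{\sigma} \operatorname{sgn}(\sigma) \sigma$, as elements of $k\fS_n$.

\begin{definition}
The \defn{rank} $\rk(X)$ of an object $X$ is the supremum of those $n$ for which $a_n$ is non-zero on $X^{\otimes n}$.
\end{definition}

This is the invariant $\mathrm{ad}(X)$ of \cite[\S 4]{CEO}. A pre-Tannakian category has moderate growth if and only if all of its objects have finite rank \cite[Corollary~4.11]{CEO}. We use the following theorem of De Concini and Procesi \cite[\S 4]{DP}.
\begin{itemize}
\item[\prop{DP}] The map $k\fS_n \to \End_{\GL_r}((k^r)^{\otimes n})$ is surjective. Its kernel is zero for $n \le r$, and is the two-sided ideal generated by $a_{r+1}$ for $n>r$.
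\end{itemize}
Thus if $\rk(X) \le r$, any element of $k\fS_n$ that kills $(k^r)^{\otimes n}$ also kills $X^{\otimes n}$.

\begin{proposition} \label{prop:rank}
We have the following.
\begin{enumerate}
\item For $n>(p-1)r$, we have $s_n \in (a_{r+1})$ and $a_n \in (s_{r+1})$ in $k\fS_n$.
\item Objects of finite rank are closed under finite sums, tensor products, quotients, and duals.
\item In a rigid abelian category with simple unit, $X$ has length at most $\rk(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A word of length $n$ in $r$ letters repeats some letter at least $p$ times. Hence $s_n$ kills $(k^r)^{\otimes n}$, and \prop{DP} gives the first claim. The second follows by twisting with the sign character.

(2) Quotients and duals are clear. Let $X$ and $Y$ have ranks $r$ and $s$. For $n>r+s$, each summand of $(X \oplus Y)^{\otimes n}$ has more than $r$ factors $X$ or more than $s$ factors $Y$, and so is killed by $a_n$. By \prop{DP}, the action of $k\fS_n \otimes k\fS_n$ on $X^{\otimes n} \otimes Y^{\otimes n}$ factors through its action on $(k^r \otimes k^s)^{\otimes n}$. Thus $\rk(X \otimes Y) \le rs$.

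(3) Here $\otimes$ is exact. Tensor products of non-zero objects are non-zero, since their evaluation maps are surjective. Suppose $X$ has a filtration with non-zero quotients $X_1, \ldots, X_{\ell}$. On $\gr(X^{\otimes \ell})=(\gr X)^{\otimes \ell}$, the component of $a_{\ell}$ from $X_1 \otimes \cdots \otimes X_{\ell}$ to itself is the identity. Thus $\ell \le \rk(X)$.
\end{proof}

\subsection{Verlinde categories}

Let $L(i)$ and $T(i)$ be the simple and indecomposable tilting modules of $\SL_2$ with highest weight $i$. The categories $\Ver_p \subset \Ver_{p^2} \subset \cdots$ are finite and pre-Tannakian. There is a symmetric monoidal functor $F_n$ from tilting modules to $\Ver_{p^n}$, and we put $U_n=F_n(k^2)$. We quote three results.
\begin{itemize}
\item[\prop{V1}] We have $F_n(T(i))=0$ if and only if $i \ge p^n-1$. Every object of $\Ver_{p^n}$ embeds in a finite sum of tensor powers of $U_n$. The category $\Ver_{p^n}(K)$ over an algebraically closed extension $K$ of $k$ is obtained by extension of scalars. See \cite[\S\S 3--4]{BEO}.
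\item[\prop{V2}] Let $\cA_n$ be the category of finite dimensional representations of $\SL_2$ with weights $<p^n-1$. On the tilting modules in $\cA_n$, the functor $F_n$ agrees with an exact functor $\cA_n \to \Ver_{p^n}$, which we also denote by $F_n$. For $n \ge 2$ and $m \ge 0$, we have
\begin{displaymath}
F_n(L((p-1)p^{n-1}))=0, \qquad F_{n+m}(L(p^m)) \cong U_n.
\end{displaymath}
See \cite[Theorems~1 and~2]{Ne}. The exact functor is the Serre quotient functor $\Hom(P,-)$, where $P$ is the sum of the $T(i)$ with $p^{n-1}-1 \le i<p^n-1$.
\item[\prop{V3}] If $\cC$ is a finite pre-Tannakian category and $K=\End(\bone)$ is algebraically closed, then there is an exact symmetric monoidal functor $\cC \to \Ver_{p^n}(K)$ for some $n$. See \cite{CF,OAI}.
\end{itemize}
Since $\rk(U_n) \le 2$, all objects of $\Ver_{p^{\infty}}$ have finite rank.

\section{Bounding the weights} \label{s:weights}

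The induction below comes from \cite[\S 3]{Sn}. There one passes to a subalgebra of $A(k \oplus \bV)$. In our setting, points of a subalgebra need not extend, so we pass to a quotient instead.

\begin{proposition} \label{prop:weights}
Let $A$ be a finitely generated connected $\GL$-algebra of infinite length. Then $A$ has a quotient of infinite length with bounded weights.
\end{proposition}

\begin{proof}
Let $E \subset A_1 \oplus \cdots \oplus A_d$ be a generating subrepresentation of finite length. We induct on $d$; the case $d=0$ is vacuous. Put $A'=A(ke_0 \oplus \bV)$. This algebra is bigraded by $(a,b)$, where $a$ is the weight in $e_0$ and $b$ is the degree in $\bV$. It is generated by the pieces $E_{a,b}$ of $E(ke_0 \oplus \bV)$, where $1 \le a+b \le d$.

If all $E_{a,b}$ with $a>0$ are nilpotent then only finitely many values of $a$ occur in $A'$, and so $A$ itself has bounded weights. Assume this is not the case. Let $\mu$ be the least value of $b/a$ among the non-nilpotent $E_{a,b}$ with $a>0$, and let $\fn$ be the ideal generated by all the nilpotent $E_{a,b}$. Then $\fn$ is nilpotent, and $A'/\fn$ is concentrated in bidegrees $b \ge \mu a$. The bidegrees $b>\mu a$ form an ideal; let $B$ be the quotient. It is generated by the $E_{a,b}$ with $b=\mu a$, and these have $a \ge 1$ and $b \le d-1$. One of them is not nilpotent in $B$, because $A'/\fn \to B$ is injective in bidegrees $b=\mu a$.

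We claim that $B$ has a quotient $C$ with bounded weights in which some $E_{a,b}$ is not nilpotent. If $\mu=0$ then $B$ is an ordinary finitely generated ring, and we can take $C=k$ by Hilbert's Nullstellensatz. If $\mu>0$ then $B$ is connected, has infinite length, and is generated in degrees $<d$, so the inductive hypothesis applies.

Let $\phi \colon A' \to C$ be the quotient map. Choose a weight vector $f \in E_{a,b}$ such that $\phi(f)$ generates a non-nilpotent subrepresentation. If $f_1, \ldots, f_N$ are translates of $f$ by permutations of $e_1, e_2, \ldots$ with disjoint supports, then $\phi(f_1 \cdots f_N) \ne 0$ by \S \ref{ss:algebras}.

Let $q>d$ be a power of $p$, and let $S=k[x_1, x_2, \ldots]/(x_1^q, x_2^q, \ldots)$, regarded as a quotient of $\Sym(\bV)$. The substitution $e_i \mapsto x_i e_0+e_i$, followed by $\phi$, gives a homomorphism of $\GL$-algebras
\begin{displaymath}
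\psi \colon A \to A' \otimes S \to C \otimes S.
\end{displaymath}
The target has bounded weights. Choose distinct indices $i_1, \ldots, i_N$ outside the supports of the $f_j$, and let $g_j \in A$ be obtained from $f_j$ by renaming $e_0$ as $e_{i_j}$. The coefficient of $x_{i_1}^a \cdots x_{i_N}^a$ in $\psi(g_1 \cdots g_N)$ is $\phi(f_1 \cdots f_N)$, which is non-zero. Since $N$ is arbitrary, the image of $\psi$ has infinite length.
\end{proof}

We say that a tca $R$ has \defn{finite rank} if there is an $r$ such that $a_{r+1}$ kills $R_n$ for all $n>r$.

\begin{corollary} \label{cor:finrank}
Let $T$ be an infinite dimensional finitely generated connected tca. Then $T$ has a quotient $R$ that is a domain of finite rank with $R_+ \ne 0$.
\end{corollary}

\begin{proof}
Take a quotient of $T(\bV)$ of infinite length whose weights have entries $\le r$. Its multilinear part $T'$ generates it as a representation, and so is an infinite dimensional quotient of $T$.

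Let $t \in T'_n$ with $n>r$. The substitution $e_1, \ldots, e_{r+1} \mapsto e_1$ kills $t$, by the bound on weights. Hence so does the substitution $e_1, \ldots, e_{r+1} \mapsto e_1+\cdots+e_{r+1}$. Taking the multilinear component gives $s_{r+1}t=0$. Thus $T'$ has finite rank by Proposition~\ref{prop:rank}(1). The generators of $T'$ are not all nilpotent, so some prime $\fp$ does not contain $T'_+$. Take $R=T'/\fp$.
\end{proof}

\section{Residue categories} \label{s:residue}

\subsection{Generic categories}

Let $R$ be a domain in an admissible tensor category. An $R$-module is \defn{torsion} if each finitely generated submodule is killed by a non-zero ideal. The torsion modules form a localizing subcategory, and the quotient is the \defn{generic category} $\Mod_R^{\gen}$ \cite[\S 2.5]{LS}.

\begin{proposition} \label{prop:gen}
The category $\Mod_R^{\gen}$ is a tensor category with simple unit, and the quotient functor is symmetric monoidal. A non-zero map of modules $M \to R$ remains non-zero in $\Mod_R^{\gen}$.
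\end{proposition}

\begin{proof}
Let $N$ be a module. Its tensor product with a torsion module is torsion. Suppose $M \subset M'$ and $\fa M' \subset M$ for a non-zero ideal $\fa$. The multiplication map $\fa \otimes (M \otimes_R N) \to M \otimes_R N$ factors through $\fa \otimes (M' \otimes_R N)$, so $\fa$ kills the kernel of $M \otimes_R N \to M' \otimes_R N$. Passing to filtered unions, this kernel is torsion whenever $M'/M$ is. Thus the maps with torsion kernel and cokernel are stable under $- \otimes_R N$, and the tensor structure descends to the quotient \cite{Day}.

If $\fa$ is a non-zero ideal then $R/\fa$ is torsion and $\fa$ is not. This gives the remaining statements.
\end{proof}

\subsection{Cramer's rule} \label{ss:cramer}

Let $\cG$ be a tensor category with simple unit. We do not assume that its tensor product is exact. Given a pairing $\beta \colon X \otimes X' \to \bone$, define
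\begin{displaymath}
\beta_n=\beta^{\otimes n} \circ (a_n \otimes 1) \colon X^{\otimes n} \otimes (X')^{\otimes n} \to \bone.
\end{displaymath}
Suppose $\beta_n=0$ for some $n$. Let $m \ge 0$ be maximal with $\beta_m \ne 0$, and write $\epsilon \colon Z \to \bone$ for the map $\beta_m$. It is surjective, since $\bone$ is simple.

\begin{lemma} \label{lem:cramer}
There is a map $\gamma \colon Z \to X' \otimes X$ such that the maps
\begin{align*}
\kappa &= 1 \otimes \epsilon - (\beta \otimes 1)(1 \otimes \gamma) \colon X \otimes Z \to X, \\
\kappa' &= \epsilon \otimes 1 - (1 \otimes \beta)(\gamma \otimes 1) \colon Z \otimes X' \to X'
\end{align*}
satisfy $\beta \circ (\kappa \otimes 1)=0$ and $\beta \circ (1 \otimes \kappa')=0$.
\end{lemma}

\begin{proof}
Name the tensor factors in the source of $\beta_{m+1}$ by $u_0, \ldots, u_m$ and $u'_0, \ldots, u'_m$. Then $\beta_{m+1}$ is the determinant of the matrix $\beta(u_i,u'_j)$. The terms containing $\beta(u_0,u'_0)$ sum to $\beta(u_0,u'_0) \cdot \epsilon$. Every other term is $\beta(u_0,u'_j) \beta(u_i,u'_0) \cdot c$, where $i,j \ge 1$ and $c$ is a signed product of pairings of the remaining factors. Let $\gamma$ be the sum of the corresponding maps $-c \cdot u'_j \otimes u_i$. The equation $\beta_{m+1}=0$ becomes
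\begin{displaymath}
\beta \circ (1 \otimes \epsilon \otimes 1)=(\beta \otimes \beta) \circ (1 \otimes \gamma \otimes 1)
\end{displaymath}
on $X \otimes Z \otimes X'$. Both claims are restatements of this equation.
\end{proof}

\subsection{Objects of finite rank}

Let $\cG^{\fr}$ be the full subcategory of $\cG$ on the dualizable objects of finite rank. For related constructions in characteristic~0, see \cite{OS}.

\begin{proposition} \label{prop:fr}
The subcategory $\cG^{\fr}$ is closed under kernels and cokernels in $\cG$, and is pre-Tannakian.
\end{proposition}

\begin{proof}
Let $f \colon X \to Y$ be a map in $\cG^{\fr}$, and apply Lemma~\ref{lem:cramer} to the associated pairing $X \otimes Y^* \to \bone$. We obtain $Z \in \cG^{\fr}$, a surjection $\epsilon \colon Z \to \bone$, and a map $\kappa \colon X \otimes Z \to X$ with $f\kappa=0$, such that $\kappa-1 \otimes \epsilon$ factors through $f \otimes 1_Z$. We claim that
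\begin{displaymath}
N \otimes X \otimes Z \xrightarrow{1 \otimes \kappa} N \otimes X \xrightarrow{1 \otimes f} N \otimes Y
\end{displaymath}
is exact for every $N \in \cG$. Let $I$ be the kernel of $1 \otimes f$. After composing with $I \otimes Z \to N \otimes X \otimes Z$, the map $1 \otimes \kappa$ agrees with $1_I \otimes \epsilon$, which has image $I$. This proves the claim.

Now apply the same construction to $\kappa$. We get a sequence $X_2 \to X_1 \to X \to Y$ that is exact, and stays exact after tensoring with any $N$. Since $\ker(f)=\coker(X_2 \to X_1)$ and $\otimes$ is right exact, we find $N \otimes \ker(f)=\ker(1_N \otimes f)$.

Put $M=\coker(f)$ and $M'=\ker(f^*)$. Applying the previous paragraph to $f^*$, we have
\begin{displaymath}
\Hom(L \otimes M, N)=\Hom(L, \ker(1_N \otimes f^*))=\Hom(L, N \otimes M')
\end{displaymath}
for all $L$ and $N$. This bijection is induced by the natural pairing $M' \otimes M \to \bone$. Thus $M$ is dualizable with dual $M'$. Both have finite rank by Proposition~\ref{prop:rank}(2). Exchanging $f$ and $f^*$, we see that $\ker(f)$ also belongs to $\cG^{\fr}$.

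Hence $\cG^{\fr}$ is rigid and abelian, and $\End(\bone)$ is a field. Its objects have finite length by Proposition~\ref{prop:rank}(3). It is essentially small, since a dualizable object is $\lambda$-presentable for any cardinal $\lambda$ for which $\bone$ is.
\end{proof}

\subsection{Domains of finite rank}

\begin{proposition} \label{prop:residue}
Let $R$ be a finitely generated connected tca that is a domain of finite rank. Put $\cG=\Mod_R^{\gen}$. Then there is an injective homomorphism $R \to \bT_Y$ for some $Y \in \cG^{\fr}$.
\end{proposition}

\begin{proof}
Let $X \in \cG$ be the image of the free $R$-module on one generator of degree~1. An element $t \in R_n$ defines a form $X^{\otimes n} \to \bone$. This assignment respects products and permutations, and is injective by Proposition~\ref{prop:gen}.

Suppose $R$ is generated in degrees $\le d$, and let $t_1, \ldots, t_s$ be a homogeneous basis of $R_1 \oplus \cdots \oplus R_d$. Put $X'=\bigoplus_i X^{\otimes (\deg t_i-1)}$, and let $\beta \colon X \otimes X' \to \bone$ be the pairing with components $t_i$. Each component of $\beta_n$ comes from a product $t_{i_1} \cdots t_{i_n}$ antisymmetrized in $n$ of its labels. As $R$ has finite rank, $\beta_n=0$ for large $n$. We may therefore use the notation of \S \ref{ss:cramer}.

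Put $Q=\coker(\kappa)$ and $Y=\coker(\kappa')$. By Lemma~\ref{lem:cramer}, $\beta$ descends to a pairing $Q \otimes Y \to \bone$. The map $\bar{\gamma} \colon Z \to Y \otimes Q$ induced by $\gamma$ satisfies
\begin{equation} \label{eq:zigzag}
(\beta \otimes 1_Q)(1_Q \otimes \bar{\gamma})=1_Q \otimes \epsilon, \qquad
(1_Y \otimes \beta)(\bar{\gamma} \otimes 1_Y)=\epsilon \otimes 1_Y.
\end{equation}
Evaluating $(1 \otimes \beta \otimes 1)(\bar{\gamma} \otimes \bar{\gamma})$ with each of these identities gives $\bar{\gamma} \otimes \epsilon=\epsilon \otimes \bar{\gamma}$. The right side vanishes on $\ker(\epsilon) \otimes Z$. Since $\epsilon$ is surjective, it follows that $\bar{\gamma}$ kills $\ker(\epsilon)$. Thus $\bar{\gamma}=\eta \circ \epsilon$ for some $\eta \colon \bone \to Y \otimes Q$. Cancelling $\epsilon$ in \eqref{eq:zigzag} shows that $\beta$ and $\eta$ define a duality between $Q$ and $Y$. Since $\beta_{m+1}=0$, we have $\rk(Q) \le m$, and so $Y \in \cG^{\fr}$.

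Each form $t_i$ kills $\kappa$ in its first argument. The span of the $t_i$ is stable under permutations, so the same holds in every argument. Thus the $t_i$ factor through tensor powers of $Q$, and hence so do all elements of $R$. Dualizing gives the required map $R \to \bT_Y$.
\end{proof}

\section{Twisted commutative algebras} \label{s:tca}

\subsection{Extensions}

In this section, pre-Tannakian categories are assumed to have all objects of finite rank. An \defn{extension} of $\cC$ is an exact symmetric monoidal functor $F \colon \cC \to \cC'$ to another such category. A non-zero $Y$-point of a tca gives a non-zero $F(Y)$-point.

\begin{proposition} \label{prop:ext}
Let $M \in \cC$, and let $\fp$ be a prime of the algebra $\Sym(M)$ in $\Ind(\cC)$. There is an extension $F \colon \cC \to \cC'$, with $\End_{\cC'}(\bone)$ algebraically closed, and a map $u \colon F(M) \to \bone$ with the following property: a subobject $J \subset M$ lies in $\fp$ if and only if $u$ kills $F(J)$.
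\end{proposition}

\begin{proof}
For any domain $R$ in $\Ind(\cC)$, the functor $R \otimes -$ defines an extension $\cC \to (\Mod_R^{\gen})^{\fr}$, by Propositions~\ref{prop:gen} and~\ref{prop:fr}. Take $R=\Sym(M)/\fp$ and let $u$ be multiplication. The stated property follows from Proposition~\ref{prop:gen}.

Let $K$ be the endomorphism field of the new unit object. Repeat the construction with the algebra $\bar{K} \otimes_K \bone$. It has no non-trivial ideals, so its generic category is its module category, and there $\End(\bone)=\bar{K}$.
\end{proof}

\subsection{A finiteness criterion} \label{ss:finite}

Let $L \in \cC$ be a non-zero object of rank $m$, and let $\det(L)$ be the image of $a_m$ on $L^{\otimes m}$. This object is invertible with trivial self-braiding; see also \cite{CFNO}. Indeed, let $\tau \in \fS_{2m}$ exchange the two blocks of size $m$. Then $(\tau-1)(a_m \otimes a_m)$ kills $(k^m)^{\otimes 2m}$, and hence $L^{\otimes 2m}$. So the symmetry of $D \otimes D$ is the identity, where $D=\det(L)$. By duality, this says that the identity of $D^* \otimes D$ factors through $\bone$.

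\begin{proposition} \label{prop:finite}
Suppose $K=\End(\bone)$ is algebraically closed. Let $L_1, \ldots, L_s \in \cC$ remain simple in every extension, and suppose $\det(L_i) \cong \bone$ for all $i$. Let $\cD \subset \cC$ consist of the subquotients of finite sums of tensor products of the $L_i$. Then $\cD$ is a finite pre-Tannakian category.
\end{proposition}

\begin{proof}
Let $L$ be one of the $L_i$, of rank $m$, and let $\iota \colon D \to L^{\otimes m}$ be the inclusion of $D=\det(L) \cong \bone$. It gives an embedding $L^* \to L^{\otimes (m-1)}$. Thus $\cD$ is closed under duals, and so is pre-Tannakian.

Put $R=\Sym(L^* \otimes L)$, and let $J \subset L^* \otimes L$ be the kernel of evaluation, so that $R/JR=K[t]$. Let $\fp$ be a prime of $R$, and take $F$ and $u$ as in Proposition~\ref{prop:ext}. As $F(L)$ is simple, Schur's lemma shows that $u$ is a scalar multiple of evaluation. Thus $J \subset \fp$. This holds for every $\fp$, so $J$ is nilpotent.

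The projection $\pi \colon (L^*)^{\otimes m} \otimes L^{\otimes m} \to R$ satisfies $\pi \circ (1 \otimes a_m)=\pi \circ (a_m \otimes 1)$. The kernel of $a_m$ on $(L^*)^{\otimes m}$ is the kernel of $\iota^*$. Hence there is a map $\delta \colon \bone=D^* \otimes D \to R$ with
\begin{equation} \label{eq:det}
\pi \circ (1 \otimes \iota)=\delta \circ (\iota^* \otimes 1).
\end{equation}
Its image in $K[t]$ is $t^m$. The algebra $R/(\delta-1)$ therefore has a finite filtration whose pieces are quotients of $J^{\otimes j} \otimes K[t]/(t^m-1)$. In particular, it has finite length.

Now let $\cO=\int^{M \in \cD} M^* \otimes M$ be the coordinate ring of the fundamental group of $\cD$ \cite[\S 8]{De}. It is a commutative algebra in $\Ind(\cD)$, and its structure maps $c_M \colon M^* \otimes M \to \cO$ satisfy $c_M \cdot c_N=c_{M \otimes N}$ and $c_{\bone}=1$. If $M$ is a subquotient of $N$ then the image of $c_M$ lies in that of $c_N$. Thus the $c_{L_i}$ generate $\cO$. By \eqref{eq:det} and the defining relation of the coend, the map $R \to \cO$ sends $\delta$ to $c_D=1$. So $\cO$ is a quotient of the tensor product of the $s$ algebras $R/(\delta-1)$, and has finite length.

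Finally, write $\cD$ as the category of finite dimensional comodules over a $K$-coalgebra $H$. As a bicomodule, $H$ is the coend of the bicomodules $M^{\vee} \otimes_K M$, where $M^{\vee}$ is the linear dual. The bi-exact functor $(M,N) \mapsto M^* \otimes N$ extends to an exact cocontinuous functor from $H$-bicomodules to $\Ind(\cD)$. (For these facts, see \cite[\S\S 1.9--1.11]{EGNO}.) This functor sends $H$ to $\cO$. It kills no simple bicomodule, as these have the form $M^{\vee} \otimes_K N$. Hence $H$ has finite length, and so is finite dimensional.
\end{proof}

\subsection{Degeneration}

\begin{proposition} \label{prop:degen}
Let $T$ be a finitely generated connected tca with a non-zero $Y$-point $\xi$, and let $\gr{Y}$ be the sum of the composition factors of $Y$. Then $T$ has a non-zero $(\gr{Y})$-point.
\end{proposition}

\begin{proof}
Choose a composition series $0=Y_0 \subset \cdots \subset Y_{\ell}=Y$. For a real number $c$, let $G_c \subset Y^{\otimes n}$ be the sum of the $Y_{i_1} \otimes \cdots \otimes Y_{i_n}$ with $i_1+\cdots+i_n \le c$. Suppose $T$ is generated in degrees $\le d$. Let $\mu$ be minimal such that $\xi(T_n) \subset \Hom(\bone, G_{\mu n})$ for $1 \le n \le d$. This containment then holds for all $n$. Composing $\xi$ with the maps
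\begin{displaymath}
G_{\mu n} \to G_{\mu n}/G_{<\mu n} \subset (\gr{Y})^{\otimes n}
\end{displaymath}
gives a homomorphism $T \to \bT_{\gr{Y}}$. It is non-zero on $T_+$ by the minimality of $\mu$.
\end{proof}

\subsection{The Nullstellensatz}

\begin{theorem} \label{thm:tca}
A finitely generated connected tca $T$ is infinite dimensional if and only if it has a non-zero $Y$-point for some $Y \in \Ver_{p^{\infty}}$.
\end{theorem}

\begin{proof}
If a point does not kill $t \in T_n$ then it kills no power of $t$. This gives one direction.

Suppose $T$ is infinite dimensional. By Corollary~\ref{cor:finrank} and Proposition~\ref{prop:residue}, it has a non-zero $Y$-point in some $\cC$. In any extension of $\cC$, the length of $Y$ is at most $\rk(Y)$. Replace $\cC$ by an extension in which this length is maximal. The composition factors $L_1, \ldots, L_s$ of $Y$ then remain simple in all further extensions.

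Let $D=\det(L_i)$. Since $\Sym^n(D)=D^{\otimes n}$ is non-zero for all $n$, some prime of $\Sym(D)$ does not contain $D$. Proposition~\ref{prop:ext} gives an extension with a non-zero map $D \to \bone$, which is necessarily an isomorphism. After doing this for each $i$, the hypotheses of Proposition~\ref{prop:finite} hold.

By Proposition~\ref{prop:degen}, $T$ now has a non-zero point in a finite category over an algebraically closed field $K$. By \prop{V3}, it has one in some $\Ver_{p^n}(K)$. By \prop{V1}, we obtain a homomorphism $T \to K \otimes \bT_{Y'}$ that does not kill $T_+$, where $Y' \in \Ver_{p^n}$ is a sum of tensor powers of $U_n$. It takes values in $K_0 \otimes \bT_{Y'}$ for a finitely generated $k$-subalgebra $K_0$ of $K$. Compose it with a homomorphism $K_0 \to k$ that does not kill some non-zero coefficient of the image of a generator.
\end{proof}

\begin{remark}
The conjecture of \cite{BEO} extends \prop{V3} to all categories of moderate growth. With that statement, one could go directly from Proposition~\ref{prop:residue} to the last paragraph of the proof. We have used only the finite case.
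\end{remark}

\section{Frobenius twists} \label{s:gl}

Two steps separate Theorem~\ref{mainthm} from Theorem~\ref{thm:tca}. A $\GL$-algebra may have no multilinear elements of positive degree, as happens for $\Sym(\bV^{(1)})$, where $(-)^{(m)}$ is the $m$th Frobenius twist. And a point of a tca naturally gives a map to a divided power algebra, whereas we need a map to a symmetric algebra. We handle both by moving up the Verlinde tower.

\subsection{Primitive elements}

For an object $X$ and $i \ge 1$, let $P_i(X)$ be the primitive part of the Hopf algebra $\Sym(X)$ in degree $i$:
\begin{displaymath}
P_i(X)=\ker \Big( \Sym^i(X) \to \bigoplus_{0<a<i} \Sym^a(X) \otimes \Sym^{i-a}(X) \Big).
\end{displaymath}
Following the $a$th component by multiplication gives $\binom{i}{a}$. Thus $P_i(X)=0$ unless $i$ is a power of $p$. The primitives in a tensor product of connected Hopf algebras are the sums of primitives of the factors, so $P_i$ is additive.

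Let $q=p^m$ and let $V$ be a vector space. The natural map $\Sym^q(V \otimes X) \to \Sym^q(V) \otimes \Sym^q(X)$ restricts to a $\GL(V)$-equivariant isomorphism
\begin{equation} \label{eq:prim}
P_q(V \otimes X) \cong V^{(m)} \otimes P_q(X).
\end{equation}
Indeed, if $\{v_j\}$ is a basis of $V$ then the left side is $\bigoplus_j P_q(v_j \otimes X)$, and the $j$th summand maps isomorphically to $v_j^q \otimes P_q(X)$. We now transport this formula along $F_n$. The use of exact sequences of $\SL_2$-modules to compute symmetric powers in $\Ver_{p^n}$ follows \cite{Ne}.

\begin{lemma} \label{lem:prim}
Let $q=p^m$, and suppose $qi<p^n-1$. For $Y \in \Ver_{p^{\infty}}$, we have
\begin{displaymath}
P_q(F_n(T(i)) \otimes Y) \cong F_n(T(i)^{(m)}) \otimes P_q(Y).
\end{displaymath}
\end{lemma}

\begin{proof}
Let $\cC=\Ver_{p^{n'}}$ contain $Y$, with $n' \ge n$. The Deligne product $\cA_n \boxtimes \cC$ is the category of objects of $\cC$ with an algebraic action of $\SL_2$ having weights $<p^n-1$. By \prop{V2}, the functor $(M,N) \mapsto F_n(M) \otimes N$ is bi-exact. It therefore extends to an exact functor $\cA_n \boxtimes \cC \to \cC$ \cite[\S 1.11]{EGNO}. This functor takes $T(i)^{\otimes q} \otimes Y^{\otimes q}$ to $(F_n(T(i)) \otimes Y)^{\otimes q}$, compatibly with $\fS_q$.

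The object $P_q(X)$ is obtained from the $\fS_q$-object $X^{\otimes q}$ by taking coinvariants, and then the kernel of the transfers to Young subgroups. Exact functors preserve this construction. In $\cA_n \boxtimes \cC$, it yields $T(i)^{(m)} \otimes P_q(Y)$ by \eqref{eq:prim}. The result follows.
\end{proof}

Let $\Gamma(X)=\bigoplus_{i \ge 0} (X^{\otimes i})^{\fS_i}$ be the divided power algebra, with the shuffle product. Let $\nu \colon \Sym(X) \to \Gamma(X)$ be the map of Hopf algebras given by $s_i$ in degree $i$.

\begin{proposition} \label{prop:enlarge}
Let $Y \in \Ver_{p^{\infty}}$.
\begin{enumerate}
\item For every $N$, the object $Y$ embeds in some $Y' \in \Ver_{p^{\infty}}$ such that $\nu \colon \Sym(Y') \to \Gamma(Y')$ is an isomorphism in degrees $\le N$.
\item For every $m$, the object $Y$ embeds in $P_{p^m}(X)$ for some $X \in \Ver_{p^{\infty}}$.
\end{enumerate}
\end{proposition}

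\begin{proof}
(1) For $j \ge 1$, put $Z_j=F_{j+1}(T(p-1))$. This object is self-dual, and is non-zero by \prop{V1}. We have $(p-1)p^j<p^{j+1}-1$, and $F_{j+1}$ kills $T(p-1)^{(j)}=L((p-1)p^j)$ by \prop{V2}. Lemma~\ref{lem:prim} thus gives $P_{p^j}(Z_j \otimes M)=0$ for every $M$.

Take $\ell$ with $p^{\ell} \ge N$, and put $Z=Z_1 \otimes \cdots \otimes Z_{\ell}$ and $Y'=Z \otimes Z^* \otimes Y$. Coevaluation embeds $Y$ in $Y'$, and $P_i(Y')=0$ for $1<i \le N$. The lowest degree part of $\ker(\nu)$ is primitive and has degree $>1$, so $\nu$ is injective in degrees $\le N$. The same argument applies to the dual of $Y'$, which gives surjectivity.

(2) By \prop{V1}, $Y$ embeds in $\bigoplus_j U_n^{\otimes b_j}$ for some $n \ge 2$. Lemma~\ref{lem:prim} and \prop{V2} give $P_{p^m}(U_{n+m} \otimes M) \cong U_n \otimes P_{p^m}(M)$ for every $M$. Since $P_{p^m}(\bone)=\bone$, we can take $X=\bigoplus_j U_{n+m}^{\otimes b_j}$.
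\end{proof}

\begin{example}
Let $X=Z_1 \otimes Z_1^* \in \Ver_{p^2}$ and let $x \colon \bone \to X$ be coevaluation. Then $\nu(x^p)=p! \cdot x^{\otimes p}=0$, and so $x^p=0$ in $\Sym(X)$. Thus $x$ is a non-zero point of the algebra $\Sym(\bV)/(e_1^p, e_2^p, \ldots)$ from the introduction.
\end{example}

\subsection{Maps to divided power algebras}

Put $\bW=\bigoplus_{m \ge 0} \bV^{(m)}$.

\begin{proposition} \label{prop:divided}
Let $A$ be a finitely generated connected $\GL$-algebra of infinite length. For some $Y \in \Ver_{p^{\infty}}$, there is a homomorphism $A \to \Hom(\bone, \Gamma(Y \otimes \bW))$ that does not kill $A_+$.
\end{proposition}

\begin{proof}
For a polynomial representation $M$ whose homogeneous pieces have finite length, put
\begin{displaymath}
\Phi(M)_n=\bigoplus_{d \ge 0} \Hom_{\GL}(M_d, \bW^{\otimes n})^*.
\end{displaymath}
The functor $\Phi$ is right exact. For $M$ and $N$ of finite length, the sum--diagonal adjunction identifies maps $M \otimes N \to \bW^{\otimes n}$ with maps of bifunctors $M(V) \otimes N(V') \to \bW(V \oplus V')^{\otimes n}$. Since $\bW$ is additive, taking tensor products of maps therefore gives an isomorphism
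\begin{equation} \label{eq:phi}
\bigoplus_{I \sqcup J=\{1, \ldots, n\}} \Hom(M, \bW^{\otimes I}) \otimes \Hom(N, \bW^{\otimes J}) \to \Hom(M \otimes N, \bW^{\otimes n}).
\end{equation}
Thus $\Phi$ is symmetric monoidal, and $\Phi(A)$ is a finitely generated connected tca.

Every simple polynomial representation embeds in some $\bW^{\otimes n}$. Indeed, by Steinberg's theorem it is a tensor product of Frobenius twists of simples with $p$-restricted highest weights, and those embed in tensor powers of $\bV$. Hence $\Phi(A_d) \ne 0$ whenever $A_d \ne 0$, and so $\Phi(A)$ is infinite dimensional. By Theorem~\ref{thm:tca}, it has a non-zero point $\xi \colon \Phi(A) \to \bT_Y$.

Evaluation of maps gives the first arrow below, and $\xi$ gives the second:
\begin{displaymath}
A \to \bigoplus_{n \ge 0} (\Phi(A)_n \otimes \bW^{\otimes n})^{\fS_n} \to \Hom(\bone, \Gamma(Y \otimes \bW)).
\end{displaymath}
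By \eqref{eq:phi}, the first arrow is a homomorphism for the shuffle product. Choose $n,d>0$ and a functional on $\Hom(\bone, Y^{\otimes n})$ whose pullback to $\Phi(A_d)_n$ is non-zero. This pullback is a non-zero map $A_d \to \bW^{\otimes n}$, which factors through the composite. So the composite does not kill $A_+$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose a point does not kill a weight vector $f \in A_+$. It sends a product of disjoint translates of $f$ to a tensor product of non-zero maps. Hence $A$ has infinite length.

Conversely, suppose $A$ has infinite length and is generated in degrees $\le d$. By Proposition~\ref{prop:weights}, we may assume that its weights have entries $\le r$. Take $\phi \colon A \to \Hom(\bone, \Gamma(Y \otimes \bW))$ as in Proposition~\ref{prop:divided}. The generators of $A$ only involve the $\bV^{(m)}$ with $p^m \le d$, so we discard the other summands of $\bW$. Since $\Gamma$ preserves injections, Proposition~\ref{prop:enlarge}(1) lets us assume that $\Sym(Y) \to \Gamma(Y)$ is an isomorphism in degrees $\le N=\max(2r,d)$. Both $\Sym$ and $\Gamma$ take sums to tensor products. It follows that
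\begin{displaymath}
\nu \colon \Sym(Y \otimes \bW) \to \Gamma(Y \otimes \bW)
\end{displaymath}
is an isomorphism on $\Sym^j$ for $j \le N$, and also on each weight space whose weight has entries $\le N$.

Define $\psi \colon A \to \Hom(\bone, \Sym(Y \otimes \bW))$ to be $\nu^{-1} \circ \phi$ on each weight space. Let $f$ and $g$ be weight vectors. Then $\psi(f)\psi(g)$ and $\psi(fg)$ have the same image under $\nu$, and their weight has entries $\le 2r$. They are therefore equal. Likewise, if $h \in \GL$ is an elementary or diagonal matrix, then $h\psi(f)$ and $\psi(hf)$ involve only weights with entries $\le 2r$, and so are equal. Thus $\psi$ is a homomorphism of $\GL$-algebras. It sends some generator to a non-zero element of $\Hom(\bone, \Sym^{\le d}(Y \otimes \bW))$.

By Proposition~\ref{prop:enlarge}(2), there is an $X \in \Ver_{p^{\infty}}$ such that $Y$ embeds in $P_{p^m}(X)$ whenever $p^m \le d$. By \eqref{eq:prim}, $Y \otimes \bW$ embeds equivariantly in the primitive part of $\Sym(X \otimes \bV)$. We obtain a map of Hopf algebras
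\begin{displaymath}
\theta \colon \Sym(Y \otimes \bW) \to \Sym(X \otimes \bV).
\end{displaymath}
We claim that $\theta$ is injective on $\Sym^{\le d}$. Let $I \subset \Sym^{\le j}$ be killed by $\theta$, with $1 \le j \le d$. The reduced $j$-fold comultiplication kills $\Sym^{<j}$, and on $\Sym^j$ it is the injection $\nu$ into $(Y \otimes \bW)^{\otimes j}$. It commutes with $\theta$, and $\theta^{\otimes j}$ is injective on $(Y \otimes \bW)^{\otimes j}$. Thus $I \subset \Sym^{<j}$, and the claim follows by induction. Hence $\theta \circ \psi$ is a non-zero $X$-point of $A$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
(1) The image of $E$ is nilpotent if and only if the subalgebra it generates has finite length. (2) By the graded Nakayama lemma, $A$ is a finitely generated $B$-module if and only if $A/B_+A$ has finite length. In both cases, apply Theorem~\ref{mainthm}.
\end{proof}

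\section{Examples} \label{s:examples}

\subsection{Shuffle algebras}

Let $C_p \subset \fS_p$ be generated by the cycle $(1\,2\,\cdots\,p)$. The next result is the obstruction behind Theorem~\ref{thm:strong}.

\begin{proposition} \label{prop:norm}
Let $X$ be an object of finite rank in a pre-Tannakian category, and let $x \colon \bone \to X$. Suppose that
\begin{equation} \label{eq:norm}
x^{\otimes p}=\sum_{c \in C_p} cg
\end{equation}
for some $g \colon \bone \to X^{\otimes p}$. Then $x=0$.
\end{proposition}

\begin{proof}
We compute in $\bT_X$, and write $x_u$ for $x$ with label $u$. For $n=p^j$, use the $2n$ labels $\{1, \ldots, n\} \times \{0,1\}$, with $\fS_n$ acting on the first factor. Define Sylow $p$-subgroups $H_j \subset \fS_{p^j}$ by $H_0=1$ and $H_{j+1}=H_j^p \rtimes C_p$. We claim that there is an element $G_j$ such that
\begin{displaymath}
\sum_{h \in H_j} hG_j=x^{\otimes 2n}, \qquad G_j=x_u x_v G'
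\end{displaymath}
for some distinct labels $u$ and $v$ and some $G'$.

For $j=0$, take $G_0=x \otimes x$. Given $G_j$, take $p$ copies of its set of labels, and let $u_i$, $v_i$, and $G'_i$ be the $i$th copies of $u$, $v$, and $G'$. Put
\begin{displaymath}
G_{j+1}=g_{u_1, \ldots, u_p} \cdot \prod_{i=1}^p x_{v_i} G'_i.
\end{displaymath}
The product over $i$ is invariant under $C_p$. By \eqref{eq:norm}, summing $G_{j+1}$ over $C_p$ gives the product of the $p$ copies of $G_j$. Summing this over $H_j^p$ gives $x^{\otimes 2pn}$. Finally, $G_{j+1}$ is divisible by $x_{v_1} x_{v_2}$. This proves the claim.

Since $x^{\otimes 2n}$ is invariant, we find $s_n G_j=[\fS_n:H_j] \cdot x^{\otimes 2n}$, where $s_n$ acts on $(X \otimes X)^{\otimes n}$. The index is prime to $p$. By Proposition~\ref{prop:rank}, $s_n$ acts by zero once $n>(p-1) \rk(X \otimes X)$. Thus $x^{\otimes 2n}=0$ for large $n$, and so $x=0$.
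\end{proof}

For a vector space $V$, let $\Sh(V)=\bigoplus_{n \ge 0} V^{\otimes n}$, with the shuffle product. The $\GL$-algebra $\Sh(\bV^{\oplus s})$ is a $\GL$-domain. Indeed, any two non-zero subrepresentations contain disjoint non-zero weight vectors $f$ and $g$, and the concatenation $f \otimes g$ is a component of their shuffle product. Its $\GL$-subalgebras are therefore $\GL$-domains too.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
(1) Let $g \in \bV^{\otimes p}$ be the sum of the words that use each of $e_1, \ldots, e_p$ once and begin with $e_1$. Then $\sum_{c \in C_p} cg$ is the sum of all words using each of these letters once, which is the product $e_1 \cdots e_p$ in $A$. An $X$-point takes $e_1$ to a map $x \colon \bone \to X$ and turns this relation into \eqref{eq:norm}. Thus $x=0$ by Proposition~\ref{prop:norm}, and the point kills $\bV$.

(2) Let $\bV'$ be a second copy of $\bV$, with basis $e'_i$. Let $B \subset \Sh(\bV \oplus \bV')$ be generated by $\bV$, $\bV'$, and the words with exactly $p$ letters from each copy. Let $g$ be the sum of the words that use each of $e_1, \ldots, e_p, e'_{p+1}, \ldots, e'_{2p}$ once, and in which $e_1$ precedes $e_2, \ldots, e_p$. Let $C_p$ permute the pairs $(i,p+i)$ cyclically. Then
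\begin{displaymath}
\sum_{c \in C_p} cg=\prod_{i=1}^p e_i e'_{p+i}.
\end{displaymath}
Applying Proposition~\ref{prop:norm} to $X \otimes X$, we see that every Verlinde point kills $e_1 e'_{p+1}$. Hence $\bV \cdot \bV' \subset \fv(B)$.

Setting $\bV'$ to zero maps $B$ onto the subalgebra of $\Sh(\bV)$ generated by $\bV$. That algebra has infinite length, and so has a non-zero Verlinde point by Theorem~\ref{mainthm}. Thus $\bV \not\subset \fv(B)$. By symmetry $\bV' \not\subset \fv(B)$, and so $\fv(B)$ is not $\GL$-prime.
\end{proof}

\subsection{All levels are needed}

For an object $X$ of a pre-Tannakian category, let $\Lambda(X)$ be the set of idempotents $e \in k\fS_m$, for $m \ge 1$, that are non-zero on $X^{\otimes m}$. Taking the image of an idempotent is exact, so $\Lambda(X)=\Lambda(\gr{X})$.

\begin{lemma} \label{lem:lambda}
The sets $\Lambda(U_n)$, for $n \ge 2$, are pairwise distinct.
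\end{lemma}

\begin{proof}
Let $m=p^n-1$. By \prop{DP} and lifting of idempotents, some idempotent of $k\fS_m$ projects $(k^2)^{\otimes m}$ onto its summand $T(m)$. By \prop{V1}, this idempotent belongs to $\Lambda(U_{n'})$ if and only if $n'>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
An object of $\Ver_{p^n}$ of rank $\le 2$ has length $\le 2$. Such objects $X$ therefore give only finitely many sets $\Lambda(X)$. By Lemma~\ref{lem:lambda}, we can choose $U=U_{n'}$ with $\Lambda(U)$ different from all of them. For each of these sets that is contained in $\Lambda(U)$, choose an element of $\Lambda(U)$ outside it. Let $e \in k\fS_m$ be the tensor product of the chosen idempotents. Then $e \in \Lambda(U)$, and we have the following:
\begin{itemize}
\item[$(\ast)$] If $X \in \Ver_{p^n}$ has rank $\le 2$ and $\Lambda(X) \subset \Lambda(U)$, then $e \notin \Lambda(X)$.
\end{itemize}
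As $U$ is self-dual, the endomorphism $e$ of $U^{\otimes m}$ corresponds to a non-zero element $t \in \Hom(\bone, U^{\otimes 2m})$ with $(e \otimes 1)t=t$. Let $T \subset \bT_U$ be the tca generated by $t$. It is infinite dimensional, so $T(\bV)$ has infinite length.

Suppose $T(\bV)$ has a non-zero $Y$-point with $Y \in \Ver_{p^n}$. Its multilinear part is a point $\xi \colon T \to \bT_Y$ with $\xi(t) \ne 0$. Each of the $2m$ labels turns $\xi(t)$ into a map $(Y^*)^{\otimes (2m-1)} \to Y$. Let $X \subset Y$ be the sum of their images. Then $\xi(t)$ factors through $X^{\otimes 2m}$, and so $e \in \Lambda(X)$.

Let $z \in k\fS_a$ kill $U^{\otimes a}$. Then $z$ kills $t^a$ when it acts on any $a$ of the labels, and the same is true for $\xi(t)^a$. The object $X^{\otimes a}$ is the sum of the images of the maps obtained from $\xi(t)^a$ by choosing one label in each factor. Hence $z$ kills $X^{\otimes a}$. It follows that $\rk(X) \le 2$ and $\Lambda(X) \subset \Lambda(U)$, which contradicts $(\ast)$.
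\end{proof}

\end{document}
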